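# The generalized T–Q relation from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi and Weston derived a generalized Baxter T–Q relation from two short exact sequences of modules over the Borel subalgebra of $U_q(\widehat{sl}_2)$. They found the sequences by solving recurrences. We realize their modules on Laurent polynomials, where both sequences become multiplication of functions and its kernel. All four maps are homomorphisms because of one telescoping identity.

## 1. The theorem

Let $q\in\mathbb C^\times$ not be a root of unity. Fix $\log q$ and put $c=q-q^{-1}$.

A *module* is a vector space $X=\bigoplus_{\nu\in\mathbb C}X[\nu]$, graded by weights, with operators $e_1$ and $e_0$ of degrees $2$ and $-2$. On $X[\nu]$ we set $t_1=q^\nu$ and $t_0=q^{-\nu}$. On a tensor product, $e_i$ acts by
$$\Delta(e_i)=e_i\otimes1+t_i\otimes e_i .$$
Homomorphisms preserve weights and commute with $e_0,e_1$. Modules satisfying the Serre relations are $U_q(b_+)$-modules. Those relations play no part in checking that a map is a homomorphism, so we do not impose them on auxiliary modules.

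For $z\ne0$, the evaluation module $V_z$ has a basis $v_0,v_1$ of weights $1,-1$, with $e_1v_1=v_0$ and $e_0v_0=zv_1$.

Let $s=(s_0,s_1,s_2)$, where $s_0=q^\lambda$ and $\lambda,s_1,s_2\in\mathbb C$. The $U_q(b_+)$-module $M=M(z,s)$ of [RW] has a basis $|j\rangle$, $j\in\mathbb Z$, of weights $\lambda-2j$, with
$$e_1|j\rangle=|j-1\rangle,\qquad e_0|j\rangle=d_j|j+1\rangle,\qquad d_j=\frac z{c^2}+\frac{c^2s_1s_2}z+s_1q^{2j}+s_2q^{-2j}.$$
Put $s^\pm=(q^{\pm1}s_0,\,s_1,\,q^{\pm2}s_2)$ and $M^\pm=M(zq^{\pm2},s^\pm)$, with $\lambda^\pm=\lambda\pm1$.

**Theorem 1** ([RW, Proposition 2.2]). *For all $z$ and $s$ there are exact sequences*
$$0\to M^+\to M\otimes V_z\to M^-\to0,\tag{a}$$
$$0\to M^-\to V_z\otimes M\to M^+\to0.\tag{b}$$

The operators $T$ and $Q$ are defined through Drinfeld's universal R-matrix [D]; see [CVW, §2] for its action as a formal series. At level zero it has the form $\mathcal R=\Theta\,q^{-h\otimes h/2}$, where $t_1=q^h$ and $\Theta=1+\Theta_1+\Theta_2+\cdots$. Each $\Theta_n$ is a linear combination of terms $e_{i_1}\cdots e_{i_n}\otimes f_{k_1}\cdots f_{k_n}$, with $(k)$ a rearrangement of $(i)$. It satisfies
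$$(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad \mathcal R\Delta=\Delta^{\rm op}\mathcal R.\tag{1}$$

For a $U_q(b_+)$-module $X$ with finite-dimensional weight spaces, let the first factor of $\mathcal R$ act on $X$, and set
$$\chi_X=\sum_\nu u^\nu\operatorname{Tr}_{X[\nu]}\mathcal R .$$
Here $u$ is a formal variable. Each trace is a finite sum of diagonal entries. These lie in the completion of $U_q(b_-)$ consisting of formal series in $f_0,f_1$, with the elements $q^{\alpha h}$ adjoined. Define
$$T(z)=\chi_{V_z}=uT_0+u^{-1}T_1,\qquad Q(z,s)=\chi_M=\sum_ju^{\lambda-2j}Q_j .$$

**Theorem 2** (generalized T–Q relation, [RW, §§3.2–3.3]). *For all $z$ and $s$,*
$$Q(z,s)\,T(z)=T(z)\,Q(z,s)=Q(zq^2,s^+)+Q(zq^{-2},s^-).$$
*Moreover, $Q(z,s)$ commutes with every $T(w)$.*

In coefficients, the relation reads
$$Q_jT_0+Q_{j-1}T_1=T_0Q_j+T_1Q_{j-1}=Q_j^++Q_{j-1}^-.\tag{2}$$
Rossi and Weston take $u=1$, treat the sum over $j$ formally, and assume that this infinite trace is additive. Summing (2) over $j$ gives their relation under any interpretation of the sum that is linear and shift-invariant.

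## 2. Earlier proofs and what is new

The T–Q relation is due to Baxter [B]. Its derivation from $q$-oscillator modules, which correspond to $s_1s_2=0$, is due to Bazhanov, Lukyanov and Zamolodchikov [BLZ] and to Antonov and Feigin [AF].

The simplest earlier proof of Theorem 1 that I know is the original one. For (a), it posits vectors $a_j|j\rangle\otimes v_0+|j-1\rangle\otimes v_1$ and solves an overdetermined system of three recurrences for two unknown sequences. It then verifies a further identity for the quotient. Part (b) needs a second such calculation with a different ansatz, and is only sketched. Korff reuses these maps and treats convergence of the trace in [K1]. He verifies a root-of-unity version in [K2].

Other routes to T–Q relations use more machinery. One factorizes transfer matrices using intertwiners between products of two infinite-dimensional modules; see [CDKK] and [CVW]. Another uses $q$-characters to obtain identities in the Grothendieck ring of category $\mathcal O$ [FH], a category that does not contain $M$.

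**What is new** is the proof in §3.

- There is no ansatz and no recurrence to solve. We never compute the action of a generator on a vector of $M\otimes V_z$ or $V_z\otimes M$.
- One cancellation gives both submodules and both quotients. Parts (a) and (b) are right and left multiplication.
- The formula for $d_j$ appears only when we expand a product of two binomials. That expansion also explains the shifts $s^\pm$.

The ingredients are classical. Inner skew derivations are standard in Hopf algebra theory; compare [MS]. The sequences are modelled on the Euler, or Koszul, sequence on $\mathbb P^1$. The realization is the Chevalley-generator counterpart of the factorized L-operators of [BS] and [CDKK]. I have not seen these ideas used to prove Theorem 1 in this way.

## 3. Proof of Theorem 1

**Step 1. Multiplication is a homomorphism.** Let $A$ be the commutative algebra with basis $x^\nu$, $\nu\in\mathbb C$, and product $x^\nu x^{\nu'}=x^{\nu+\nu'}$. Give $x^\nu$ weight $\nu$. Then $t_0,t_1$ are algebra automorphisms.

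For $\xi=(\xi_0,\xi_1)$ and $\eta=(\eta_0,\eta_1)$ in $\mathbb C^2$, let $A(\xi,\eta)$ be $A$ with
$$e_1f=x^{2}(\xi_1f-\eta_1t_1f),\qquad e_0f=x^{-2}(\xi_0f-\eta_0t_0f).$$
The telescoping identity
$$\boxed{(\xi_if-\eta_it_if)\,g+(t_if)(\eta_ig-\zeta_it_ig)=\xi_i\,fg-\zeta_i\,t_i(fg)}$$
says that multiplication
$$\mu:A(\xi,\eta)\otimes A(\eta,\zeta)\to A(\xi,\zeta)$$
is a homomorphism.

**Step 2. Its kernel.** In $A(\eta,\eta/q)$ we have $e_1x=0$ and $e_0x^{-1}=0$. Thus $x$ and $x^{-1}$ span a submodule $V(\eta)$.

The kernel of $\mu$ on $V(q\eta)\otimes V(\eta)$ is the line spanned by
$$\omega=x\otimes x^{-1}-x^{-1}\otimes x .$$
This line is a submodule lying in weight zero, so $e_0\omega=e_1\omega=0$. Hence $f\mapsto f\otimes\omega$ and $f\mapsto\omega\otimes f$ are homomorphisms. Multiplying $f$ into the adjacent factor gives the homomorphisms
$$\iota(f)=fx\otimes x^{-1}-fx^{-1}\otimes x,\qquad \iota'(f)=x\otimes x^{-1}f-x^{-1}\otimes xf$$
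in the sequences
$$0\to A(\xi,q\eta)\xrightarrow{\ \iota\ }A(\xi,\eta)\otimes V(\eta)\xrightarrow{\ \mu\ }A(\xi,\eta/q)\to0,\tag{3a}$$
$$0\to A(\xi/q,\eta)\xrightarrow{\ \iota'\ }V(q\xi)\otimes A(\xi,\eta)\xrightarrow{\ \mu\ }A(q\xi,\eta)\to0.\tag{3b}$$
For $\iota'$, the vector $\omega$ is taken in $V(q\xi)\otimes V(\xi)$.

Both sequences are exact. Since $x$ is invertible, $\iota$ is injective and $\mu$ is surjective. An element $f\otimes x^{-1}+g\otimes x$ has product zero exactly when $g=-x^{-2}f$, that is, when it equals $\iota(f/x)$. As a sequence of vector spaces, (3b) is (3a) with the factors exchanged, up to a sign.

**Step 3. Reading off the parameters.** In $A(\xi,\eta)$,
$$e_1e_0\,x^\nu=(\xi_0-\eta_0q^{-\nu})(\xi_1-\eta_1q^{\nu-2})\,x^\nu.\tag{4}$$
In particular, $e_1e_0x=c^2q^{-2}\eta_0\eta_1\,x$ in $V(\eta)$. So the two-dimensional factor in (3a) or (3b) is isomorphic to $V_z$ if we choose, respectively,
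$$q^{-2}\eta_0\eta_1=z/c^2\qquad\text{or}\qquad \xi_0\xi_1=z/c^2.\tag{5}$$
The chosen pair has nonzero entries. Define the other pair by
$$s_1=-\xi_1\eta_0/s_0,\qquad s_2=-q^{-2}s_0\,\xi_0\eta_1.\tag{6}$$
At $\nu=\lambda-2j$, the product in (4) expands to
$$\xi_0\xi_1+q^{-2}\eta_0\eta_1+s_1q^{2j}+s_2q^{-2j}.$$
The first two terms have product $s_1s_2$, and one of them is $z/c^2$. The expression is therefore $d_j$.

Call $s$ *generic* if $s_1,s_2\notin-c^{-2}zq^{2\mathbb Z}$. The shifts $(z,s)\mapsto(zq^{\pm2},s^\pm)$ preserve this condition. For generic $s$, (5) and (6) show that the coefficient $\xi_1-\eta_1s_0q^{-2j}$ in $e_1x^{\lambda-2j}$ never vanishes. The basis $|j\rangle=e_1^{-j}x^\lambda$ then identifies the span of the $x^{\lambda-2j}$ with $M$.

Now multiply $(s_0,\eta)$ by $q^{\pm1}$ in case (a), or $(s_0,\xi)$ by $q^{\pm1}$ in case (b). By (5) and (6), this replaces $(z,s)$ by $(zq^{\pm2},s^\pm)$. Thus the parts of (3a) and (3b) with weights in $\lambda+1+2\mathbb Z$ are exactly (a) and (b).

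**Step 4. The remaining parameters.** Fix $z$ and $\lambda$, and approach any $(s_1,s_2)$ through generic values. On all three terms of either sequence, $e_0$ depends continuously on $(s_1,s_2)$, while $e_1$ is constant and bijective. (On the middle term, $e_1$ is triangular between weight spaces, with nonzero diagonal.)

Each of the two maps commutes with $e_1^{\pm1}$, so it is determined by its matrix in one weight. Scale these two matrices to norm one and pass to a convergent subsequence. The limits are homomorphisms with zero composite, and both are nonzero in every weight of $\lambda+1+2\mathbb Z$. The weight spaces have dimensions $1,2,1$, so the limiting sequence is exact. ∎

## 4. Proof of Theorem 2

This deduction is the standard one, carried out in each weight so that all traces are finite.

In a weight basis adapted to a submodule, every word in $e_0,e_1$ is block triangular. Hence $\chi$ is additive on exact sequences. By the first identity in (1), the diagonal entry of $\mathcal R$ at a tensor product of two basis vectors is the ordered product of their diagonal entries. Theorem 1 therefore gives
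$$\chi_M\chi_{V_z}=\chi_{M\otimes V_z}=\chi_{M^+}+\chi_{M^-}=\chi_{V_z\otimes M}=\chi_{V_z}\chi_M .$$
This is the T–Q relation.

For the commutation statement, recall that $f_1v_0=v_1$, $f_0v_1=w^{-1}v_0$ and $f_1v_1=f_0v_0=0$ in $V_w$. Only alternating words in $f_0,f_1$ survive. So on each weight space of $M\otimes V_w$, the operator $\mathcal R$ is a power series in $w^{-1}$ with invertible triangular constant term.

The second identity in (1) then gives $M\otimes V_w\cong V_w\otimes M$ over $\mathbb C((w^{-1}))$. Every word in $e_0,e_1$ thus has the same weight-space traces on both modules. These traces are polynomials in $w$, so $\chi_M\chi_{V_w}=\chi_{V_w}\chi_M$ for every $w$. ∎

## 5. Supplement: the six-vertex normalization

The proof of the main theorem is complete. In [RW, §4.2], a separate calculation gives the scalar coefficients for the normalized six-vertex operators. These also follow by telescoping.

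Put $k=t_1^{1/2}$. The L-operator of [RW, §4.1], with their free normalization set to $\rho=-cq^{-\lambda/2}$, is
$$W=\begin{pmatrix}1+c^2q^2s_2t_1/(s_0w)&-ce_0/w\\-ce_1&1+c^2s_0s_1t_0/w\end{pmatrix}\begin{pmatrix}k^{-1}&0\\0&k\end{pmatrix}.$$
Put $r=(w-z)/(w-q^2z)$. Their six-vertex matrix $R$ fixes $v_a\otimes v_a$ for $a=0,1$, and
$$R(v_a\otimes v_{1-a})=qr\,v_a\otimes v_{1-a}+\frac{(1-q^2)z^{1-a}w^a}{w-q^2z}\,v_{1-a}\otimes v_a .$$
For $N$ sites with parameters $w_i\ne0,q^2z$, let $\bar Q$ and $\bar T$ be the $u$-graded auxiliary traces of $W_N\cdots W_1$ and $R_N\cdots R_1$. A superscript $\pm$ means evaluation at $(zq^{\pm2},s^\pm)$.

**Proposition 3.**
$$\bar Q\,\bar T=\bar T\,\bar Q=q^{N/2}\prod_{i=1}^N\frac{w_i-z}{w_i-q^2z}\;\bar Q^++q^{N/2}\,\bar Q^- .$$
Rescaling $W$ gives the relation of [RW] for any other $\rho$.

*Proof.* Each coefficient of $u$ is polynomial in $s_1,s_2$ and rational in the $w_i$, so we may take these parameters generic. On $A(\xi,\eta)$ define a $2\times2$ matrix of operators by
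$$L(f)=U_\xi\begin{pmatrix}k^{-1}f&0\\0&kf\end{pmatrix}U_\eta^{-1},\qquad U_\xi=\begin{pmatrix}1&-c\xi_0x^{-2}/w\\-c\xi_1x^2&1\end{pmatrix}.$$
For $f\in A(\xi,\eta)$ and $g\in A(\eta,\zeta)$, the inner factors cancel, so $L(f)L(g)=L(fg)$. That is, $\mu$ intertwines the matrix product $L^{(1)}L^{(2)}$ with $L$.

Let $D_\eta=\det U_\eta=1-c^2\eta_0\eta_1/w$. Multiplying out gives
$$D_\eta L=\begin{pmatrix}1-c^2\xi_0\eta_1t_1/w&-ce_0/w\\-ce_1&1-c^2\xi_1\eta_0t_0/w\end{pmatrix}\begin{pmatrix}k^{-1}&0\\0&k\end{pmatrix}.$$
By (5) and (6), we have $W=D_\eta L$ on $M$ and $R=q^{1/2}rL$ on $V_z$. Also $r=D_{\eta/q}/D_\eta$ in case (a), and $r=D_\xi/D_{q\xi}$ in case (b).

The entries of $L^{(1)}L^{(2)}$ preserve the kernel $\mathbb C\omega\subset V(q\eta)\otimes V(\eta)$. The off-diagonal entries kill $\omega$ because they change weights. Both diagonal entries multiply it by $(q^{-1/2}D_{q\eta}/D_\eta)\,q^{1/2}=D_{q\eta}/D_\eta$. To see this, read the coefficient of $x\otimes x^{-1}$ for the upper entry, and of $x^{-1}\otimes x$ for the lower one.

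Thus $L^{(1)}L^{(2)}$ acts as $L$ on the quotients in (3a) and (3b). On the submodules it acts as $(D_{q\eta}/D_\eta)L$ and $(D_{q\xi}/D_\xi)L$, respectively. Consequently, both $WR$ and $RW$ are block triangular, with diagonal blocks $q^{1/2}rW^+$ and $q^{1/2}W^-$. The submodules do not depend on $w$. Multiply over the sites and take traces on weight spaces. ∎

**Remark.** The $j$-th coefficient of $\bar Q$ has the form $\sum_{|n|\le N}a_nq^{nj}$, and the sequences $(q^{nj})_j$ are linearly independent. Taking the $n=0$ part of Proposition 3 shows that $a_0$ alone satisfies the T–Q relation at $u=1$. Its divergent multiplier $\delta(q^0)=\sum_j1$ may therefore be replaced by any constant, as conjectured in [RW, §4.3]. The separate results of [RW, §5] on $s_1=s_2=0$, namely the closed formula and the mutual commutativity of those matrices, are neither used nor reproved here.
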